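# The elliptic Hall algebra as a quotient of the HOMFLYPT skein algebra of the punctured torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton and Samuelson conjectured that the HOMFLYPT skein algebra of the once-punctured torus surjects onto the two-parameter elliptic Hall algebra. Such a map was known only between positive subalgebras. We prove the conjecture and determine the kernel, which is generated by a skein relation at the puncture. The quotient has a Poincaré–Birkhoff–Witt basis over a Laurent polynomial ring in which only the elements $s^m-s^{-m}$ are inverted.

## 1. Introduction

### 1.1. The two algebras

Put $\{m\}=s^m-s^{-m}$ and
$$R=\mathbb Q[s^{\pm1},q^{\pm1},v^{\pm1}]\big[\{m\}^{-1}:m\ge1\big],\qquad \beta=q^{-1}s^{-2},\qquad \delta=\frac{v^{-1}-v}{\{1\}}.$$

Let $T=\mathbb R^2/\mathbb Z^2$ be the flat torus, with origin $o$. The skein algebra $\mathcal S$ is the $R$-span of isotopy classes of framed oriented links in $(T\setminus o)\times[0,1]$, modulo the HOMFLYPT relations: $D_+-D_-=\{1\}D_0$, a positive curl is a factor $v^{-1}$, and a trivial circle is a factor $\delta$. The product $XY$ places $X$ below $Y$. Diagrams have the blackboard framing. These are the conventions of [MS21], whose $c^2$ and $t$ are our $q^{-1}$ and $s^2$.

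Write a nonzero $\mathbf x\in\mathbb Z^2$ as $m\mathbf z$, with $\mathbf z$ primitive and $m=d(\mathbf x)>0$. Let $W_{\mathbf x}\in\mathcal S$ be the simple closed curve of class $\mathbf z$, decorated by the power sum $P_m$ (see (F1) below). Let $\partial\in\mathcal S$ be a small counterclockwise circle around $o$. It is central.

Let $\mathbb K=\mathbb Q(s,q)$. The elliptic Hall algebra $\mathcal E=\mathcal E_{\sigma,\bar\sigma}$ of [BS], with $\sigma=q^{-1}$ and $\bar\sigma=s^{-2}$, is the $\mathbb K$-algebra with generators $u_{\mathbf x}$ for $\mathbf x\in\mathbb Z^2\setminus0$ and the following relations.

* **(E1)** $[u_{\mathbf x},u_{\mathbf y}]=0$ if $\mathbf x,\mathbf y$ are collinear.
* **(E2)** $\alpha_1[u_{\mathbf y},u_{\mathbf x}]=\operatorname{sign}\det(\mathbf x,\mathbf y)\,\theta_{\mathbf x+\mathbf y}$ if $\mathbf x$ is primitive and $0,\mathbf x,\mathbf x+\mathbf y$ span a nondegenerate triangle with no interior lattice point.

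Here, for primitive $\mathbf z$,
$$\alpha_m=\frac{(1-q^{-m})(1-s^{-2m})(1-\beta^{-m})}{m},\qquad 1+\sum_{m\ge1}\theta_{m\mathbf z}\zeta^m=\exp\sum_{m\ge1}\alpha_mu_{m\mathbf z}\zeta^m .$$
Let $\mathcal E_R\subset\mathcal E[v^{\pm1}]$ be the $R$-subalgebra generated by the $u_{\mathbf x}$.

### 1.2. Previous results

Morton and Samuelson [MS17] identified the skein algebra of the closed torus with a one-parameter specialization of $\mathcal E$. In [MS21, Conjecture 1.3] they conjectured that $\mathcal S$ surjects onto the two-parameter algebra, with simple closed curves going to the generators.

Their evidence, [MS21, Theorem 5.7], is a surjection $W_{\mathbf x}\mapsto\{d(\mathbf x)\}u_{\mathbf x}$ from the subalgebra generated by the $W_{\mathbf x}$ with $\mathbf x$ in a half-plane onto the positive half of $\mathcal E$. It was conditional on a second conjecture, which identifies a tangle algebra with the double affine Hecke algebra. Bittmann, Chandler, Mellit and Novarini proved that second conjecture [BCMN, Theorem 5.10]. Galashin and Lam [GL] then attached elements of $\mathcal S$ and of the positive half of $\mathcal E$ to monotone curves, and proved a three-term recurrence for the latter.

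To my knowledge, Conjecture 1.3 itself has remained open. Two obstacles are noted in [MS21]: the $W_{\mathbf x}$ do not generate $\mathcal S$, and the stable limit of spherical double affine Hecke algebras is available only for positive parts.

### 1.3. The new result

Let $\Sigma$ be the compact surface obtained from $T$ by replacing $o$ with its circle of directions. Let $\Gamma=\pi_1(\Sigma,p)$, where $p$ is a boundary point and paths are composed from left to right. Let $L\in\Gamma$ be the boundary loop, running counterclockwise around $o$.

A *pointed curve* is a generic immersed oriented closed curve $C$ in $T$ that passes through $o$ exactly once. Push $C$ slightly off $o$ and make it *ascending* from that place, so that each crossing is first met as an undercrossing. This gives a knot $K^+(C)$ if $o$ is on the left of the pushed strand, and a knot $K^-(C)$ if $o$ is on the right. Let $r(C)$ be the rotation number of the tangent vector of $C$.

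The *class* of $C$ is the loop in $\Sigma$ that starts at the boundary point where $C$ arrives, runs clockwise along half of the boundary, and then follows $C$. Moving its base point along the boundary gives an element $w\in\Gamma$, up to conjugation by powers of $L$. Every $w$ arises in this way. Define
$$\tau(w)=s^{-1}v^{r(C)}\big(K^+(C)-q^{-1}K^-(C)\big)\in\mathcal S. \tag{1}$$
By Lemma 2.1 this depends only on $w$. We extend $\tau$ linearly to $R\Gamma$.

Let $I\subset\mathcal S$ be the two-sided ideal generated by the **puncture relation**
$$\tau(wLw')-\beta\,\tau(ww')=\tau(w)\,\tau(w')\qquad(w,w'\in\Gamma), \tag{$*$}$$
and put $\mathcal A=\mathcal S/I$. The relation compares a strand passing on either side of the puncture with the same strand cut at the puncture.

A small counterclockwise circle through $o$ gives $\tau(1)=s^{-1}v(\partial-q^{-1}\delta)$. Define the central element
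$$a=1+\beta^{-1}\tau(1)=1+sv(q\,\partial-\delta).$$

**Theorem.**

1. *The element $a$ is invertible in $\mathcal A$. For any total order on $\mathbb Z^2\setminus0$, the elements*
$$a^jW_{\mathbf x_1}\cdots W_{\mathbf x_r}\qquad(j\in\mathbb Z,\ r\ge0,\ \mathbf x_1\le\dots\le\mathbf x_r)$$
*form an $R$-basis of $\mathcal A$.*

2. *There is a surjective $R$-algebra homomorphism*
$$\Psi:\mathcal S\longrightarrow\mathcal E_R[a^{\pm1}],\qquad W_{\mathbf x}\mapsto\{d(\mathbf x)\}u_{\mathbf x},\quad a\mapsto a,$$
*where $a$ is a central indeterminate in the target. Its kernel is exactly $I$. It is $\mathbb Z^2$-graded and $\mathrm{SL}_2(\mathbb Z)$-equivariant.*

**Corollary.** *Conjecture 1.3 of [MS21] holds. More precisely, for each unit $a_0\in\mathbb K[v^{\pm1}]$ there is a surjection $\mathcal S\otimes_R\mathbb K[v^{\pm1}]\to\mathcal E[v^{\pm1}]$ extending the map of [MS21, Theorem 5.7], whose kernel is generated by $(*)$ and $a-a_0$.*

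We derive the Hall relations from $(*)$ in §3, prove spanning by curve shortening in §4, and prove linear independence using quantum groups in §5. The proof does not use the theorem of [BCMN].

Several ideas are borrowed. The difference in (1) appears in [MS21, Lemma 4.7] and, for monotone curves, in [GL]. Relation $(*)$ is modelled on the recurrence of [GL]. Straightening curves in discs follows Hass and Scott [HS]. The use of powers of the determinant in §5 follows [JV, BCMN].

## 2. Preliminaries

We use the following known facts, together with those stated in §5.

**(F1)** [Mo1, Mo2] In the skein of the annulus, let $B_m$ be the closure of the positive braid $\sigma_1\cdots\sigma_{m-1}$; the order of the factors is immaterial. Let $\bar B_m$ be the same diagram with all crossings switched. Then
$$B(\zeta):=1+\{1\}\sum_{m\ge1}B_m\zeta^m=\exp\sum_{m\ge1}\frac{\{m\}}{m}P_m\zeta^m,\qquad 1-\{1\}\sum_{m\ge1}\bar B_m\zeta^m=B(\zeta)^{-1}.$$

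**(F2)** ([MS17]; see [MS21, Remark 4.3]) If $\det(\mathbf x,\mathbf z)=\pm1$ and $m\geq1$, then in $\mathcal S$
$$[W_{m\mathbf z},W_{\mathbf x}]=\det(\mathbf x,\mathbf z)\{m\}W_{\mathbf x+m\mathbf z}.$$

**(F3)** [BS] For a suitable total order on $\mathbb Z^2\setminus0$, the ordered monomials in the $u_{\mathbf x}$ (the convex paths) form a basis of $\mathcal E$. We need only that they span.

**Lemma 2.1.** *The right side of (1) depends only on $w$. The ideal $I$ is $\mathbb Z^2$-graded and $\mathrm{SL}_2(\mathbb Z)$-invariant.*

*Proof.* An isotopy of $T$ fixing $o$ changes neither $K^\pm(C)$ nor $r(C)$. Rotating a neighbourhood of $o$ through a full turn realizes conjugation by $L$. So two pointed curves of the same class may be assumed to meet a small disc around $o$ in the same diameter, with their remaining arcs homotopic outside this disc.

These arcs differ by regular homotopies and by inserting or deleting curls. A regular homotopy lifts to an isotopy of framed knots, by using the parameter of the arc as height. A counterclockwise curl increases $r$ by one and is positive in an ascending diagram. A clockwise curl has the opposite effects. Thus (1) is unchanged.

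An element $g\in\mathrm{SL}_2(\mathbb Z)$ preserves orientation and rotation numbers. It induces an automorphism $g_*$ of $\Gamma$ fixing $L$, and $g\tau(w)=\tau(g_*w)$. Hence $gI=I$. Finally, $(*)$ is homogeneous for the grading by homology class. ∎

Taking one of the two loops in $(*)$ to be trivial gives
$$\tau(Lw)=\tau(wL)=\beta a\,\tau(w)\quad\text{in }\mathcal A. \tag{2}$$
For $w=L^{-1}$ this says $a\,(1-\tau(L^{-1}))=1$. So $a$ is invertible, and $\mathcal A$ is an algebra over $R[a^{\pm1}]$.

For each primitive $\mathbf z$, fix a representative $\gamma_{\mathbf z}\in\Gamma$ of the class of the straight pointed curve in direction $\mathbf z$. The definition of class gives the following rule.

**Reading rule.** Suppose a pointed curve lifts to a path from $0$ to $m\mathbf z$ that advances along a strip whose only lattice points are the multiples of $\mathbf z$. Then its class is $\gamma_{\mathbf z}g_1\cdots g_{m-1}$, where $g_j=\gamma_{\mathbf z}$ if $j\mathbf z$ is on the right of the path, and $g_j=L\gamma_{\mathbf z}$ if it is on the left.

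## 3. The Hall relations hold in $\mathcal A$

Fix a primitive $\mathbf z$ and write $\gamma=\gamma_{\mathbf z}$. For $\xi\in R$, define two series in $\mathcal A[[\zeta]]$:
$$G(\zeta)=1-\beta^{-1}\sum_{m\ge1}\tau(\gamma^m)\zeta^m,\qquad E_\xi(\zeta)=\sum_{i\ge1,\ j\ge0}\xi^{i-1}\,\tau\big(\gamma^i(L\gamma)^j\big)\zeta^{i+j}.$$

**Lemma 3.1.** $\ 1-(\xi\beta^{-1}-1)E_\xi(\zeta)=G(\xi\zeta)\,G(\beta\zeta)^{-1}$.

*Proof.* Put $\pi=L-\beta$. Relation $(*)$ says that $\tau(f\pi f')=\tau(f)\tau(f')$ for $f,f'\in R\Gamma$. Put $g_\xi=\zeta\gamma(1-\xi\zeta\gamma)^{-1}$. In $R\Gamma[[\zeta]]$ we have
$$(1-\zeta L\gamma)^{-1}=(1-\beta\zeta\gamma)^{-1}\sum_{k\ge0}(\pi g_\beta)^k.$$
Since $\tau(g_\beta)=1-G(\beta\zeta)$, it follows that
$$E_\xi=\tau\big(g_\xi(1-\zeta L\gamma)^{-1}\big)=\tau\big(g_\xi(1-\beta\zeta\gamma)^{-1}\big)\,G(\beta\zeta)^{-1}.$$
Finally,
$$(\xi-\beta)\,g_\xi(1-\beta\zeta\gamma)^{-1}=(1-\xi\zeta\gamma)^{-1}-(1-\beta\zeta\gamma)^{-1},$$
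and $\tau$ of the right side is $\beta\big(G(\beta\zeta)-G(\xi\zeta)\big)$. ∎

**Proposition 3.2.** *In $\mathcal A[[\zeta]]$,*
$$G(\zeta)=\exp\sum_{m\ge1}\frac{s^m(1-q^m)}{m}\,W_{m\mathbf z}\,\zeta^m. \tag{3}$$

*Proof.* Draw $m$ parallel circles in direction $\mathbf z$, and number their levels $1,\dots,m$ from right to left. Insert a braid box in which level $j$ moves to level $j+1$ for $j<m$, while level $m$ crosses the other strands to reach level $1$. The resulting curve has rotation number zero and $m-1$ crossings. Crossing $j$ lies between levels $j$ and $j+1$.

For $1\le l\le m$, let $C_l$ be this curve placed so that $o$ lies on level $l$, outside the box. By the reading rule its class is $\gamma^{m-l+1}(L\gamma)^{l-1}$. Write $K_l^\pm=K^\pm(C_l)$. In these knots, crossing $j$ is negative for $j<l$ and positive for $j\ge l$. Placing $B_j$ and $\bar B_j$ along the curve of class $\mathbf z$, we get
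$$K_1^-=B_m,\qquad K_m^+=\bar B_m.$$

For $l<m$, both $K_l^+$ and $K_{l+1}^-$ have $o$ between levels $l$ and $l+1$, and they differ only at crossing $l$. Smoothing this crossing separates the levels on the two sides of $o$. Thus
$$K_l^+-K_{l+1}^-=\{1\}\bar B_lB_{m-l}.$$
Multiply (1) for $C_l$ by $sq^{l-m}$ and sum over $l$:
$$s\sum_{l=1}^mq^{l-m}\tau\big(\gamma^{m-l+1}(L\gamma)^{l-1}\big)=\bar B_m-q^{-m}B_m+\{1\}\sum_{l=1}^{m-1}q^{l-m}\bar B_lB_{m-l}.$$
By (F1), this says $1-s\{1\}E_{1/q}(\zeta)=B(\zeta)^{-1}B(\zeta/q)$. Since $q^{-1}\beta^{-1}-1=s\{1\}$, Lemma 3.1 gives
$$G(\zeta/q)=B(\zeta)^{-1}B(\zeta/q)\,G(\beta\zeta).$$
Each $q^{-m}-\beta^m=(qs)^{-m}\{m\}$ is a unit. So this equation has a unique solution with constant term $1$. By (F1), the right side of (3) is a solution. ∎

**Proposition 3.3.** *The elements $u_{\mathbf x}:=W_{\mathbf x}/\{d(\mathbf x)\}$ of $\mathcal A$ satisfy (E1) and (E2).*

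*Proof.* Parallel curves can be made disjoint, which gives (E1).

For (E2), put $d=d(\mathbf y)$ and $d'=d(\mathbf x+\mathbf y)$. Pick's formula gives $|\det(\mathbf x,\mathbf y)|=d+d'-1$. This number is divisible by $dd'$, so $d=1$ or $d'=1$. If $d'=1$, then $|\det(\mathbf x,\mathbf y)|=d$ and (E2) follows from (F2).

Suppose $d=1$. Exchanging $\mathbf x$ and $\mathbf y$ if necessary, and applying $\mathrm{SL}_2(\mathbb Z)$, we may assume $\mathbf x=(1,0)$ and $\mathbf y=(-1,m)$ with $m\ge1$. Take $\mathbf z=(0,1)$ above. Let $C$ be the straight pointed curve of direction $\mathbf y$. Both knots $K^\pm(C)$ equal $W_{\mathbf y}$, so
$$\tau(\gamma_{\mathbf y})=s^{-1}(1-q^{-1})W_{\mathbf y}.$$

Draw $W_{\mathbf x}$ as the horizontal circle with second coordinate $1/2$. It meets $C$ in $m$ points, and these crossings are positive when $W_{\mathbf x}$ lies on top. Move $W_{\mathbf x}$ to the bottom by switching them, from the last along $C$ to the first.

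The smoothing produced at the $i$-th crossing is ascending. Its underlying pointed curve follows $C$ until the second coordinate is $i-\frac12$, moves one unit to the right, and continues parallel to $C$ up to $(0,m)$. It has rotation number zero and, by the reading rule, class $\gamma^i(L\gamma)^{m-i}$. Hence
$$s^{-1}(1-q^{-1})[W_{\mathbf y},W_{\mathbf x}]=\{1\}\sum_{i=1}^m\tau\big(\gamma^i(L\gamma)^{m-i}\big). \tag{4}$$

Since $qs^2\beta=1$, we have $s^j\{j\}(1-q^j)(1-\beta^j)=j\alpha_j$. Therefore (3) gives
$$G(\zeta)G(\beta\zeta)^{-1}=1+\sum_{j\ge1}\theta_{j\mathbf z}\zeta^j.$$
By Lemma 3.1 with $\xi=1$, the sum in (4) multiplied by $1-\beta^{-1}$ equals $\theta_{m\mathbf z}$. Multiplying (4) by $(1-\beta^{-1})/\{1\}$ now gives $\alpha_1[u_{\mathbf y},u_{\mathbf x}]=\theta_{m\mathbf z}$. ∎

## 4. Ordered monomials span

Give a monomial $W_{\mathbf x_1}\cdots W_{\mathbf x_r}$ the *weight* $\sum|\mathbf x_i|$, using the Euclidean norm. Only finitely many weights lie below any bound. Let $\mathcal F_\ell\subset\mathcal A$ be the $R[a^{\pm1}]$-span of all monomials, ordered or not, of weight at most $\ell$. Then $\mathcal F_\ell\mathcal F_{\ell'}\subset\mathcal F_{\ell+\ell'}$.

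Write $|D|$ for the total Euclidean length of a diagram $D$. The main step is to show that $D\in\mathcal F_{|D|}$.

Measure paths in $\Sigma$ by their length in $T$, so that boundary arcs have length zero. For $w\in\Gamma$, let $|w|$ be the infimum of the lengths of its representatives. Pulling a representative tight gives a polygonal path with lattice vertices; this is the geodesic in the CAT(0) completion of the universal cover of $T\setminus o$. Thus
$$w=L^{k_0}\gamma_{\mathbf z_1}L^{k_1}\cdots\gamma_{\mathbf z_r}L^{k_r},\qquad |w|=\sum_i|\mathbf z_i|, \tag{5}$$
for some primitive vectors $\mathbf z_i$ and integers $k_i$.

**Lemma 4.1.** $\tau(w)\in\mathcal F_{|w|}$ *for all $w\in\Gamma$.*

*Proof.* We use induction on $\ell=|w|$ and the factorization (5). If $r=0$, the claim follows from (2). Let $r\geq1$.

By (2), changing $k_0$ or $k_r$ multiplies $\tau(w)$ by a unit of $R[a^{\pm1}]$. To change an interior exponent $k_i$ by one, apply $(*)$ at that position. The product term is $\tau(w')\tau(w'')$, where
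$$|w'|\le\sum_{j\le i}|\mathbf z_j|<\ell,\qquad |w''|\le\sum_{j>i}|\mathbf z_j|<\ell.$$
It lies in $\mathcal F_\ell$ by induction. So membership in $\mathcal F_\ell$ does not depend on the exponents, and we may choose them freely.

If $\mathbf z_i\ne\mathbf z_{i+1}$ for some $i$, choose $k_i$ so that the path passes the lattice point on the inside of the corner. When $\mathbf z_{i+1}=-\mathbf z_i$, this means that it backtracks. The path can then be shortened, and induction applies.

If all $\mathbf z_i$ equal $\mathbf z$, take all exponents to be zero. Then $\tau(\gamma_{\mathbf z}^r)\in\mathcal F_{r|\mathbf z|}$ by (3). ∎

Call a tangle diagram in a round disc *straight* if it consists of chords lying at distinct heights. We allow arbitrarily small perturbations to make diagrams smooth and generic.

**Lemma 4.2.** *Consider tangle diagrams in a round disc avoiding $o$.*

1. *Suppose a diagram consists of ascending arcs lying in separate layers. Replacing the arcs by chords changes it only by a power of $v$, and does not increase the number of crossings.*
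2. *Any diagram with $c$ crossings is an $R$-linear combination of straight diagrams with at most $c$ crossings.*

*Proof.* Ascending arcs are unknotted. Two chords cross only when their endpoints interlace, and in that case the original arcs also cross. This proves the first statement.

For the second, switch crossings until the components are layered and ascending, and remove the closed ones, which are now trivial. The smoothings have fewer crossings, so induction applies. ∎

A *straight annulus* is an embedded tubular neighbourhood, of constant width, of a closed geodesic in $T$.

**Lemma 4.3.** *A diagram $D$ in a straight annulus avoiding $o$ lies in $\mathcal F_{|D|}$.*

*Proof.* Let $\mathbf z$ be the class of the core. Orthogonal projection to the core does not increase length. So some segment across the annulus meets $D$ transversally in $m\le|D|/|\mathbf z|$ points, none of them a crossing. We show that $D\in\mathcal F_{m|\mathbf z|}$, by induction on the number of crossings and then on the number of components.

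Choose a point of $D$ that can be joined to the boundary of the annulus without meeting the rest of $D$. Switch crossings so that its component is ascending from that point and lies below all other components. The smoothings are covered by induction.

This component now splits off as a factor. Its base point can be moved to the boundary, so up to framing it is determined by its winding number $j$ and the chosen boundary circle. It is therefore a power of $v$ times $\delta$, $B_{|j|}$ or $\bar B_{|j|}$, oriented along $\pm\mathbf z$. By (F1) it lies in $\mathcal F_{|j||\mathbf z|}$. It meets the segment at least $|j|$ times, so induction applied to the remaining components finishes the proof. ∎

**Proposition 4.4.** *Every link diagram $D$ in $T\setminus o$ lies in $\mathcal F_{|D|}$.*

*Proof.* We use induction on the number $c$ of crossings. A crossing can be smoothed without increasing length. So switching crossings does not change $D$ modulo $\mathcal F_{|D|}$. By stacking the components, we reduce to knots.

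Suppose the claim fails for a knot diagram $D$ with $c$ crossings. Since the weights are discrete, there is $\ell>|D|$ with $D\notin\mathcal F_\ell$. Call a generic closed curve in $T\setminus o$ *bad* if it has at most $c$ crossings, has length less than $\ell$, and is the projection of a knot outside $\mathcal F_\ell$. By induction, every choice of crossings on a bad curve then gives a knot outside $\mathcal F_\ell$. Bad curves have three properties.

**(a) A translate of a bad curve that avoids $o$ is bad.** Along a generic path of translations, the curve passes through $o$ finitely many times, each time as a pointed curve $C$. The class $w$ of $C$ satisfies $|w|<\ell$. By (1) and Lemma 4.1,
$$K^+(C)\equiv q^{-1}K^-(C)\pmod{\mathcal F_\ell}.$$
So badness is preserved at each passage.

**(b) No bad curve lies in a straight annulus.** Otherwise, translate the annulus off $o$ and apply (a) and Lemma 4.3. In particular, no bad curve lies in a disc of radius $1/4$, so bad curves have length at least $1/2$.

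**(c) Straightening preserves badness.** Take a round disc of radius at most $1/4$ that avoids $o$, with boundary in general position with respect to a bad curve. By (b), the curve meets the disc in arcs. Choose the crossings as in Lemma 4.2(1). That lemma shows that replacing the arcs by chords gives another bad curve.

Let $\mu\geq1/2$ be the infimum of the lengths of bad curves. Choose bad curves $C_j$ with $|C_j|\to\mu$, parametrized by $\mathbb R/\mathbb Z$ at constant speed. By the Arzelà–Ascoli theorem, we may assume that they converge uniformly to a curve $C_\infty$ in $T$.

Fix $t<t'$ with $\mu(t'-t)<1/8$. For large $j$, the subarc $C_j[t,t']$ lies in a round disc of radius at most $1/4$ whose boundary is in general position. Translate the curve and the disc together so that both avoid $o$, and straighten. By the triangle inequality, and up to an arbitrarily small error, this lowers the length by at least
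$$|C_j|\,(t'-t)-\operatorname{dist}\big(C_j(t),C_j(t')\big)\ \geq 0.$$
The new curve is bad by (a) and (c). So this quantity is at most $|C_j|-\mu$, which tends to zero.

Hence $\operatorname{dist}(C_\infty(t),C_\infty(t'))=\mu(t'-t)$ for all such $t,t'$. Thus $C_\infty$ is a closed geodesic, possibly multiply covered. For large $j$, the curve $C_j$ lies in a straight annulus around it. This contradicts (b). ∎

**Proposition 4.5.** *For any total order on $\mathbb Z^2\setminus0$, the ordered monomials in the $W_{\mathbf x}$ span $\mathcal A$ over $R[a^{\pm1}]$.*

*Proof.* By Proposition 4.4, arbitrary monomials span. We can reorder them by induction on weight once we know that
$$[W_{\mathbf x},W_{\mathbf y}]\in\mathcal F_\ell\quad\text{for some }\ell<|\mathbf x|+|\mathbf y|. \tag{6}$$
For collinear vectors the commutator vanishes.

Otherwise, choose closed geodesics in the two directions, avoiding $o$. Around their intersection points fix disjoint discs of a small radius $\varrho$, also avoiding $o$. By (F1), $W_{\mathbf x}$ is a combination of closed braids on $d(\mathbf x)$ strands. Draw these within distance $\varepsilon$ of their geodesic, with length at most $|\mathbf x|+\varepsilon$, and with straight parallel strands inside the discs. Do the same for $W_{\mathbf y}$.

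The commutator is a combination of diagrams in which one crossing, in one of the discs, has been smoothed. By Lemma 4.2(2), we may replace the tangle in that disc by straight diagrams with fewer than $d(\mathbf x)d(\mathbf y)$ crossings.

In each of these, some chord joins an end of an $\mathbf x$-strand to an end of a $\mathbf y$-strand. Indeed, if not, every chord of the first family would cross every chord of the second. For small $\varepsilon$, such a chord has length at most $2\varrho-\eta$, where $\eta>0$ is independent of $\varepsilon$. The other chords have length at most $2\varrho$, whereas the original strands had length $2\varrho-O(\varepsilon)$.

The resulting diagrams therefore have length at most $|\mathbf x|+|\mathbf y|-\eta+O(\varepsilon)$. Proposition 4.4 gives (6). ∎

## 5. Linear independence

### 5.1. Filling the puncture with a symmetrizer

For $n\geq1$, let $\mathrm{Sk}_n$ be the tangle algebra of [MS21], taken over $R$. It is spanned by framed tangles in $T\times[0,1]$ with $n$ inputs at the bottom and $n$ outputs at the top, avoiding a vertical base string $*$. The relations are the HOMFLYPT relations, together with the rule that a positive crossing with the base string equals $q^{-1}$ times the negative crossing. Braids are framed by a constant horizontal vector.

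Place the points $1,\dots,n,*$ in a row inside a small disc $\Delta$ around $o$. Let $e$ be the idempotent of the finite Hecke algebra with $\sigma_ie=e\sigma_i=se$. Move links off $\Delta$ and fill $\Delta\times[0,1]$ with $e$ and the base string. This defines a homomorphism
$$\psi_n:\mathcal S\to e\,\mathrm{Sk}_n\,e.$$

We use two standard facts about Murphy operators; see [Mo1].

First, a loop positively encircling the $n$ strands acts on $e$ by $\delta+(s^{2n}-1)/(sv)$. The base string contributes a factor $q^{-1}$ to $\psi_n(\partial)$, so
$$\psi_n(a)=s^{2n}e. \tag{7}$$

Second, let $e'$ be the symmetrizer on strands $2,\dots,n$, and let $J=\sigma_1\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_1$. By the branching rule, $e'-e$ is an idempotent of type $(n-1,1)$, or zero if $n=1$. The content formula gives $Je=s^{2n-2}e$ and $J(e'-e)=s^{-2}(e'-e)$. Hence
$$(q^{-1}J-\beta)e'=\kappa e,\qquad\text{where }\kappa=\beta(s^{2n}-1). \tag{8}$$

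**Proposition 5.1.** $\psi_n(I)=0$.

*Proof.* Identify $\Sigma$ with the closure of $T\setminus\Delta$, with $p$ next to point $1$. For $w\in\Gamma$, let $\bar w$ be the braid in which point $1$ leaves $\Delta$ at $p$, travels along $w$, and returns. The map $w\mapsto\bar w$ is multiplicative, its image commutes with $e'$, and $\bar L=q^{-1}J$. We claim that
$$\psi_n(\tau(w))=\kappa\,e\,\bar w\,e. \tag{9}$$

Choose a pointed curve $C$ for $w$ with $r(C)=0$, meeting a slightly larger disc $\Delta'$ only in a fixed diameter. Outside $\Delta'$, both knots $K^\pm(C)$ consist of the same rising arc. Inside $\Delta'$, they consist of a descending arc that passes on one side or the other of $\Delta$.

Slide the descending arc across the vertical strands, one at a time. Crossing the base string accounts for the factor $q^{-1}$ in (1). So $K^+(C)-q^{-1}K^-(C)$ is a linear combination of $n$ smoothings, with coefficients independent of $w$.

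In the $i$-th smoothing, strand $i$ comes up from the bottom and leaves $\Delta'$ along the lower part of the descending arc. It then follows the rising arc, returns along the upper part of the descending arc, and continues to the top. Up to framing, this is the braid $b_i\bar wb_i'$, where $b_i,b_i'$ are braids in $\Delta'\setminus *$ that do not depend on $w$. The framing correction is also independent of $w$, because the tangent to the outside arc has total rotation zero.

Braids in $\Delta'\setminus *$ act on $e$ by scalars. Thus $\psi_n(\tau(w))=\kappa'e\bar we$ for some $\kappa'\in R$ independent of $w$. Taking $w=1$ and using (7) gives $\kappa'e=\kappa e$. This proves (9).

Finally, use $e=e'e$, (8) and (9):
$$\psi_n\big(\tau(w(L-\beta)w')\big)=\kappa\,e\bar w(\bar L-\beta)e'\bar w'e=\kappa^2e\bar we\bar w'e=\psi_n\big(\tau(w)\tau(w')\big).\qquad∎$$

### 5.2. Representations by difference operators

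Fix an odd integer $N\geq3$ and an integer $k\ge1$. Put $n=kN$ and $\rho_i=\frac{N+1}2-i$.

Consider the ribbon category of finite-dimensional type 1 modules over $U_s(\mathfrak{gl}_N)$, with ground field $\mathbb C(s^{1/2})$. Let $V$ be the vector representation and $V_\nu$ the simple module of highest weight $\nu$. In the standard ribbon calculus [RT]:

* strands coloured by $V$ satisfy the HOMFLYPT relations with $v=s^{-N}$;
* the double braiding of $V$ with $\det^{-k}$ is $s^{-2k}$;
* a $V$-coloured meridian acts on $V_\nu$ by $\sum_i s^{\pm2(\nu_i+\rho_i)}$, with the sign determined by its orientation.

Put $U=\mathrm{Sym}^{n}V\otimes\det^{-k}$. Its zero weight space is one-dimensional. So for an intertwiner $\Phi:Z\to Z\otimes U$, the weighted trace $\operatorname{Tr}_Z(\Phi X^h)$ can be regarded as a Laurent polynomial in $X_1,\dots,X_N$. Here $X^h$ acts on a vector of weight $\nu$ by $X^\nu$.

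**(F4)** (Etingof–Kirillov [EK]) The space $\operatorname{Hom}(V_\nu,V_\nu\otimes U)$ is one-dimensional if $\nu=\lambda+k\rho$ with $\lambda$ dominant, and is zero otherwise. The suitably normalized weighted traces $\varphi_\lambda$ are nonzero, and
$$\varphi_\lambda/\varphi_0=P_\lambda(X;s^2,s^{2k+2}),$$
the Macdonald polynomial in the notation of [Mac]. Dominant weights with negative entries are included by tensoring with powers of $\det$.

Glue a solid torus to the bottom of $T\times[0,1]$, with longitude $(1,0)$ and meridian $(0,1)$. Let $M$ be its skein module of coloured ribbon graphs with one outgoing end, coloured by $U$, at $o$. Colour the base string by $\det^{-k}$. Since $e$ projects $V^{\otimes n}$ onto $\mathrm{Sym}^nV$, the algebra $e\,\mathrm{Sk}_n\,e$ acts on $M$ on the right. By Proposition 5.1 and (7), $M$ is a right $\mathcal A$-module on which
$$q=s^{2k},\qquad v=s^{-N},\qquad a=s^{2kN}. \tag{10}$$

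Cutting along a meridian disc identifies $M$ with the span of intertwiners $Z\to Z\otimes U$, modulo moving morphisms around the core. By semisimplicity,
$$M=\bigoplus_\nu\operatorname{Hom}(V_\nu,V_\nu\otimes U).$$
By (F4), the weighted trace divided by $\varphi_0$ identifies $M$ with the space of symmetric Laurent polynomials.

Adding a longitude replaces $\Phi$ by $1_V\otimes\Phi$ or $1_{V^*}\otimes\Phi$. So $W_{(\pm1,0)}$ acts as multiplication by $\sum_iX_i^{\pm1}$.

The two oriented meridians act on $P_\lambda$ by $\sum_is^{\pm2(\lambda_i+(k+1)\rho_i)}$. They therefore act as the Macdonald operators
$$\sum_i\prod_{j\ne i}\frac{s^{\pm(k+1)}X_i-s^{\mp(k+1)}X_j}{X_i-X_j}\;T_i^{\pm1},\qquad T_i:X_i\mapsto s^2X_i. \tag{11}$$
See [Mac, VI.3–4]; the lower sign uses the invariance of $P_\lambda$ under inverting both parameters. Let $Y_i$ be $T_i$ or $T_i^{-1}$, whichever occurs in the operator for $W_{(0,1)}$.

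Let $\mathcal D$ be the ring of difference operators $\sum_\nu f_\nu Y^\nu$ whose coefficients $f_\nu\in\mathbb Q(s,X)$ have no pole along $s=1$. A difference operator with rational coefficients is determined by its action on symmetric Laurent polynomials. Indeed, the maps $f\mapsto Y^\nu f$ are distinct homomorphisms from that ring to a field, so they are linearly independent by Dedekind's lemma.

The quotient $\mathcal D/(s-1)=\mathbb Q(X)[Y^{\pm1}]$ is commutative. The operation $[\ ,\ ]/\{1\}$ induces a Poisson bracket on it. For $\mathbf x=(x_1,x_2)$, put $p_{\mathbf x}=\sum_iX_i^{x_1}Y_i^{x_2}$. The relation $T_iX_i=s^2X_iT_i$ shows that the Poisson bracket of $p_{\mathbf x}$ and $p_{\mathbf y}$ is
$$\pm\det(\mathbf x,\mathbf y)\,p_{\mathbf x+\mathbf y}. \tag{12}$$

**Lemma 5.2.** *Each $W_{\mathbf x}$ acts on $M$ by an element of $\mathcal D$ congruent to $\pm p_{\mathbf x}$ modulo $s-1$.*

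*Proof.* For $(\pm1,0)$ and $(0,\pm1)$ this follows from the formulas above. Every other primitive vector is the sum of two shorter primitive vectors with determinant $\pm1$. So (F2) and (12) prove the claim for all primitive vectors, by induction.

Now fix a primitive $\mathbf z$ and use induction on $m$ for the vector $m\mathbf z$. Choose $\mathbf y$ with $\det(\mathbf y,\mathbf z)=1$. Proposition 3.3 gives the following identity on $M$:
$$\frac{[W_{m\mathbf z-\mathbf y},W_{\mathbf y}]}{\{1\}}=\frac{\{1\}}{\alpha_1}\sum_{r\ge1}\frac1{r!}\sum_{\substack{m_1+\dots+m_r=m\\ m_j\geq1}}\ \prod_{j=1}^r\frac{\alpha_{m_j}}{\{m_j\}}W_{m_j\mathbf z}.$$
By (12), the left side lies in $\mathcal D$ and is congruent to $\pm m\,p_{m\mathbf z}$.

Under (10), each $\alpha_j$ vanishes to order exactly three at $s=1$, and $\alpha_j/\alpha_1\to j^2$. So the coefficient of a term with $r$ factors vanishes to order $2r-2$, and the coefficient of $W_{m\mathbf z}$ tends to $m$. By induction, the terms with $r\ge2$ lie in $(s-1)\mathcal D$. Solving for $W_{m\mathbf z}$ proves the claim. ∎

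**Proposition 5.3.** *The ordered monomials in the $W_{\mathbf x}$ are linearly independent in $\mathcal A$ over the Laurent polynomial ring $R[a^{\pm1}]$.*

*Proof.* Suppose $\sum_{\mathbf m}f_{\mathbf m}(s,q,v,a)\,W_{\mathbf m}=0$, where $\mathbf m$ runs over finitely many multisets of nonzero vectors and $W_{\mathbf m}$ is the corresponding ordered monomial. After clearing denominators, the $f_{\mathbf m}$ are Laurent polynomials. Take any odd $N\geq3$ that is at least the size of every $\mathbf m$, and any $k\ge1$.

The products $p_{\mathbf m}=\prod_{\mathbf x\in\mathbf m}p_{\mathbf x}$ are linearly independent over $\mathbb Q$. To see this, let $\mathbf m=\{(b_1,c_1),\dots,(b_r,c_r)\}$. The monomial $\prod_{j=1}^rX_j^{b_j}Y_j^{c_j}$ occurs in $p_{\mathbf m}$ and in no other such product with at most $r$ factors. Apply this to a multiset of maximal size in a supposed relation.

By Lemma 5.2, the operators $W_{\mathbf m}$ on $M$ are then linearly independent over $\mathbb Q(s)$, since a nontrivial relation could be rescaled by a power of $s-1$ and reduced modulo $s-1$. Therefore
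$$f_{\mathbf m}(s,s^{2k},s^{-N},s^{2kN})=0$$
for all $k\ge1$ and all large odd $N$.

This substitution sends $s^iq^jv^la^h$ to $s^{\,i+2kj-Nl+2kNh}$. Distinct monomials give distinct polynomials in $(k,N)$ as exponents. The allowed pairs $(k,N)$ are Zariski dense in the plane, so one of them separates all the finitely many monomials that occur. Hence every $f_{\mathbf m}$ is zero. ∎

## 6. Proof of the theorem

Part 1 follows from (2) and Propositions 4.5 and 5.3.

In particular, $\mathcal A$ is free over $R$, so it embeds in $\mathcal A'=\mathcal A\otimes_R\mathbb K[v^{\pm1}]$. Proposition 3.3 gives a homomorphism
$$\Theta:\mathcal E[v^{\pm1},a^{\pm1}]\to\mathcal A',\qquad u_{\mathbf x}\mapsto W_{\mathbf x}/\{d(\mathbf x)\}.$$
By (F3) and part 1, it sends a spanning family to a basis. Hence it is an isomorphism.

The algebra $\mathcal A$ is generated over $R[a^{\pm1}]$ by the $W_{\mathbf x}$, so $\Theta$ carries $\mathcal E_R[a^{\pm1}]$ onto $\mathcal A$. Define $\Psi$ to be the quotient map $\mathcal S\to\mathcal A$ followed by $\Theta^{-1}$. It is surjective with kernel $I$. By Lemma 2.1, the grading and the $\mathrm{SL}_2(\mathbb Z)$-action descend to $\mathcal A$, and $\Theta$ respects both on generators. This proves part 2.

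The corollary follows by extending scalars and setting $a=a_0$. ∎

**Remark 6.1.** By Proposition 5.1 and (7), each map $\psi_n$ factors through $\Psi$ followed by $a\mapsto s^{2n}$. By [MS21, Theorem 5.1], the induced map on $\mathcal E$ is the Schiffmann–Vasserot homomorphism [SV] to the spherical double affine Hecke algebra, followed by the natural map to the tangle algebra. So the images of an arbitrary link in all ranks $n$ come from a single element of $\mathcal E_R[a^{\pm1}]$.

**Remark 6.2.** No element $1-q^m$ is inverted in $R$, so the theorem can be specialized at any nonzero value of $q$, including roots of unity. At $q=1$, filling in the puncture kills every $\tau(w)$. It therefore induces a map from $\mathcal A/(q-1,a-1)$ to the skein algebra of the closed torus. This map sends our basis to the basis of [MS17], so it is an isomorphism. Thus $\mathcal A$ is a flat deformation of the skein algebra of the closed torus.

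## References

[BCMN] L. Bittmann, A. Chandler, A. Mellit, C. Novarini, *Type A DAHA and doubly periodic tableaux*, Adv. Math. (2023); arXiv:2110.03258.

[BS] I. Burban, O. Schiffmann, *On the Hall algebra of an elliptic curve, I*, Duke Math. J. 161 (2012); arXiv:math/0505148.

[EK] P. Etingof, A. Kirillov Jr., *Macdonald's polynomials and representations of quantum groups*, Math. Res. Lett. 1 (1994).

[GL] P. Galashin, T. Lam, *Monotone links in DAHA and EHA*, arXiv:2307.16794.

[HS] J. Hass, P. Scott, *Shortening curves on surfaces*, Topology 33 (1994).

[JV] D. Jordan, M. Vazirani, *The rectangular representation of the double affine Hecke algebra via elliptic Schur–Weyl duality*, Int. Math. Res. Not. (2021).

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[Mo1] H. R. Morton, *Skein theory and the Murphy operators*, J. Knot Theory Ramifications 11 (2002).

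[Mo2] H. R. Morton, *Power sums and Homfly skein theory*, Geom. Topol. Monogr. 4 (2002).

[MS17] H. R. Morton, P. Samuelson, *The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra*, Duke Math. J. 166 (2017); arXiv:1410.0859.

[MS21] H. R. Morton, P. Samuelson, *DAHAs and skein theory*, Comm. Math. Phys. 385 (2021); arXiv:1909.11247.

[RT] N. Reshetikhin, V. Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. 127 (1990).

[SV] O. Schiffmann, E. Vasserot, *The elliptic Hall algebra, Cherednik Hecke algebras and Macdonald polynomials*, Compos. Math. 147 (2011); arXiv:0802.4001.
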